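\documentclass[10pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Non-solvable automorphism groups of surfaces of general type with $\chi=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that every surface of general type with $p_g=0$ has a solvable automorphism group. Among all minimal surfaces of general type with $\chi=1$, only the symmetric square of the Klein quartic has a non-solvable one.
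\end{abstract}

\maketitle

\section{Introduction}

Which finite groups act on the surfaces of general type with the smallest invariants? We study this question over the complex numbers.

A minimal surface of general type $S$ has $\chi(\OO_S)\ge 1$. When equality holds we have $p_g=q\le 4$ and $1\le K_S^2\le 9$. These surfaces are classified for $q\ge 3$ (see \cite{Be1, HP, Pi}). At the other end are the surfaces with $p_g=0$. They include the numerical Godeaux surfaces ($K_S^2=1$), the fake quadrics ($K_S^2=8$) and the fake projective planes ($K_S^2=9$), and their classification is far from complete (see \cite{BCP}).

By Xiao's theorem \cite{X2} the order of $\Aut(S)$ is at most $42^2K_S^2$. For $p_g=0$ finer information has been sought one class of surfaces at a time. On numerical Godeaux surfaces, involutions are classified by Calabri, Ciliberto and Mendes Lopes \cite{CCM}, and automorphisms of order three are the subject of Palmieri's paper \cite{Pa}. For $K_S^2=7$, Chen \cite{Ch} shows that all involutions are central. Catanese and Frapporti \cite{CF} treat the fake quadrics which are isogenous to a product. D\v zambi\'c and Roulleau \cite{DR} construct dihedral actions on quaternionic fake quadrics. A fake projective plane has at most 21 automorphisms (see \cite{PY, K}).

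Here we obtain a restriction which holds for all these surfaces, including those which have not yet been constructed.

\begin{theorem}\label{t.main}
Let $S$ be a minimal surface of general type with $\chi(\OO_S)=1$. Then $\Aut(S)$ is non-solvable if and only if $S$ is the symmetric square of the Klein quartic. In particular $\Aut(S)$ is solvable whenever $p_g(S)=0$.
\end{theorem}

The exceptional surface has $p_g=q=3$ and $K_S^2=6$. Surfaces of special type with $p_g=q=0$ behave differently: $A_5$, $A_6$ and $PSL_2(7)$ act on $\PP^2$, and $A_6$ acts on an Enriques surface \cite{MO}. Theorem \ref{t.main} also gives a rationality criterion.

\begin{cor}\label{c.rat}
Let $X$ be a smooth projective surface with $p_g(X)=0$ and $H_1(X,\Z)=0$. If $X$ has a finite non-solvable group of birational automorphisms, then $X$ is rational.
\end{cor}

A related topological problem, that of homologically trivial actions of non-solvable groups on $4$-manifolds with $H_1=0$, is studied by Mecchia and Zimmermann \cite{MZ}. Neither of their two hypotheses is available in theorem \ref{t.main}.

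Our starting point is the approach of \cite{CCM, Pa}, where fixed point formulas are combined with a pluricanonical system and with the Euler numbers of fibrations. The main theorem of \cite{Pa} is neither used nor reproved. We fix a minimal non-solvable subgroup $G$ of $\Aut(S)$ and consider its representations on $H^0(2K_S)$ and $H^2(S,\Q)$. In section \ref{s.central} we show that, when $p_g=0$, no involution is central in $G$. This leads quickly to a contradiction for $K_S^2\le 7$ (section \ref{s.i}). For $K_S^2=8$ it leaves one possibility, an action of $A_5$ with isolated fixed points (section \ref{s.ii}).

Fixed point formulas cannot exclude this last case, since its numerical data are those of an icosahedral action on $\PP^1\times\PP^1$. Nor may we assume that $S$ is covered by the bidisk, since there are fake quadrics with finite fundamental group \cite{BR}. In section \ref{s.more} we prove that the action forces the cotangent bundle to split, so that $S/A_5$ is the quotient of the bidisk by a lattice $\Gamma$. In section \ref{s.lattice} we prove that $\Gamma$ has only one representation in $SO(3)$ with certain traces on its torsion elements. The quotient $A_5$ gives such a representation, and a quaternion algebra gives a second one. Irregular surfaces are treated in section \ref{s.iii}.

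We do not determine which solvable groups occur. Some of them are quite large: a group of order 192 acts on a fake quadric \cite{CF}.

\subsection*{Notation}
We write $AB$ for an intersection number, $\sim$ for numerical equivalence, $\Num(S)$ for the lattice of numerical classes and $e$ for the topological Euler number. The upper half plane is $\HH$. A $G$-bundle is a holomorphic vector bundle with a lift of the action of $G$, and $\Pic^G(S)$ is the group of $G$-line bundles, written additively.

\section{Preliminary results}

\begin{definition}
A finite group is {\bf minimal non-solvable} if it is not solvable but all its proper subgroups are.
\end{definition}

From now on $S$ is a minimal surface of general type with $\chi(\OO_S)=1$, and $G\subset\Aut(S)$ is minimal non-solvable. Then $G$ is perfect, and its non-trivial quotients are again minimal non-solvable. A proper normal subgroup $N$ lies in every maximal subgroup $M$, since otherwise $G=NM$ would be solvable. So $N$ lies in the Frattini subgroup $\Phi$ of $G$, which is nilpotent. By Thompson's theorem \cite{T} the simple group $G/\Phi$ is one of
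\begin{equation}\label{e.list}
PSL_2(2^p),\quad PSL_2(3^p)\ (p\ge3),\quad PSL_2(p)\ (p\ge 7),\quad Sz(2^p)\ (p\ge 3),\quad PSL_3(3),
\end{equation}
with $p$ prime. Here $PSL_2(4)=A_5$. In particular $G$ has even order.

\begin{remark}\label{r.basic}
The following facts will be used repeatedly.
\begin{enumerate}
\item[(a)] Every representation of $G$ has determinant 1. The group $G$ acts trivially on sets with at most four elements, and on rational vector spaces of dimension at most three.
\item[(b)] If $G$ acts non-trivially on $\PP^1$, it acts through $A_5$ and each orbit has at least 12 points.
\item[(c)] The stabilizer of a point of $S$ embeds in $GL_2(\C)$. The only non-trivial finite perfect subgroup of $GL_2(\C)$ is $SL_2(5)$. Its subgroups of odd order are abelian, and its finite abelian subgroups have rank at most 2.
\item[(d)] The elements fixing an irreducible curve $C$ pointwise act faithfully on its normal direction. Hence they form a cyclic group, central in the stabilizer of $C$.
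\item[(e)] Let $A_5$ act faithfully on a smooth curve of genus $g$, with quotient of genus $h$ and $n_p$ branch points of order $p$. Then $g\ne1$ and
\begin{equation}\label{e.hur}
g-1=60(h-1)+15n_2+20n_3+24n_5 .
\end{equation}
It follows that $g\ne 1,2,3,8$.
\end{enumerate}
\end{remark}

\begin{lemma}\label{l.rank}
A minimal normal subgroup $A\ne G$ is isomorphic to $(\Z/p)^r$ for a prime $p$, and it is central if $r\le 2$.
\end{lemma}

\begin{proof}
The first assertion holds because $A$ is nilpotent. Suppose that $r\le 2$ and that $G$ acts non-trivially on $A$. Its image is a perfect subgroup of even order of $SL_2(\mathbb F_p)$, with $p\ge5$. So it contains $-1$, the only involution of $SL_2(\mathbb F_p)$. The preimage of $\{\pm1\}$ is a proper normal subgroup, hence nilpotent. But it contains $A$ and a $2$-element which does not centralize $A$. Contradiction.
\end{proof}

Assume now $p_g=0$ and set $d=K_S^2$, so that $b_2(S)=10-d$. The group $G$ acts on
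\begin{equation*}
V=H^0(S,2K_S),\quad \dim V=d+1,\qquad W=K_S^\perp\subset H^2(S,\Q),\quad \dim W=9-d .
\end{equation*}
The classes of the $(-2)$-curves are linearly independent in $W$. For an involution $\sigma\in G$ we denote by $R$ the curve part of $\Fix(\sigma)$, which is smooth, and by $k$ the number of isolated fixed points. We set $t=K_SR\ge0$ and denote by $V^\pm$, $W^\pm$ the eigenspaces of $\sigma$. The next formulas are well known (see \cite{DMP, CCM}).

\begin{lemma}\label{l.inv}
We have
\begin{equation}\label{e.inv}
k=t+4,\qquad \dim V^-=\frac{d-t}2,\qquad \dim W^-=\frac{R^2+8-d}2 .
\end{equation}
Both dimensions are even, and $d\le 8$.
\end{lemma}

\begin{proof}
The holomorphic Lefschetz formula gives $1=(k-t)/4$ for $\OO_S$, and $\tr(\sigma|V)=(k+3t)/4=t+1$ for $2K_S$. The topological one gives $3+\tr(\sigma|W)=k-t-R^2$. This proves \eqref{e.inv}. The dimensions are even since $\sigma$ has determinant 1. If $d=9$ then $W=0$, so $R^2=1$, $3R\sim K_S$ and $\dim V^-=3$, which is odd.
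\end{proof}

We therefore have three cases to consider:
\begin{enumerate}
\item[(i)] $p_g=0$, $K_S^2\le 7$;
\item[(ii)] $p_g=0$, $K_S^2=8$;
\item[(iii)] $p_g=q>0$.
\end{enumerate}

\section{Central involutions}\label{s.central}

In this section $p_g=0$.

\begin{lemma}\label{l.sl2}
If $G$ has a central involution $\sigma$, then $G\cong SL_2(5)$ or $SL_2(7)$.
\end{lemma}

\begin{proof}
If $t=0$ then $G$ fixes the four isolated fixed points of $\sigma$, so $G\cong SL_2(5)$. Let $t>0$. We claim that $R$ has a $G$-invariant component $C$ of genus at most 6.

Suppose $d\le 5$. There are at most $t\le d$ components with $K_SC>0$. If there were five, we would have $d=5$ and $K_SC=1$, hence $C^2<0$ by the Index theorem and parity. Five disjoint negative curves cannot exist when $b_2=5$. So there are at most four, and each is invariant. As $K_SC\le d$ and $C^2\le d$, their genus is at most 6.

Suppose $d\ge 6$. Then $G$ acts trivially on $W$, so $R^2=d-8\le 0$ and some component has $C^2\le 0$. Its genus is at most 5. If $C^2<0$, it is the only curve in its numerical class, hence invariant. If $C^2=0$, then $K_SC\ge2$, so its orbit has at most four members. This proves the claim.

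By remark \ref{r.basic}(d), $G$ is a central extension of a minimal non-solvable subgroup of $\Aut(C)$. This subgroup has order at most $84\cdot 5=420$. The non-trivial perfect groups in this range are $A_5$, $SL_2(5)$, $PSL_2(7)$, $SL_2(7)$ and $A_6$, and the last is not minimal. We conclude because $SL_2(5)$ and $SL_2(7)$ are the universal central extensions of $A_5$ and $PSL_2(7)$.
\end{proof}

\begin{theorem}\label{t.central}
If $p_g=0$, then $G$ has no central involution.
\end{theorem}

\begin{proof}
Let $\sigma$ be one. By lemma \ref{l.sl2}, $\sigma=\tau^2$ for an element $\tau$ whose centralizer has index at least 30. All elements of order four are conjugate.

The curve $R$ has at most $t+8\le 16$ components, so by remark \ref{r.basic}(d) none of them is fixed pointwise by $\tau$. Hence $\Fix(\tau)$ is finite. It consists of $\beta$ points of $R$, where $\tau$ has eigenvalues $(-1,\pm i)$, and of $\alpha$ isolated fixed points of $\sigma$. The stabilizer of one of the latter has index at most $k\le 12$. So $\tau$ is not a scalar there, and its eigenvalues are $(i,-i)$. Taking real parts in the Lefschetz formulas for $\OO_S$ and $2K_S$ we get
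\begin{equation}\label{e.tau}
1=\frac\alpha2+\frac\beta4,\qquad \tr(\tau|V^+)=\frac\alpha2-\frac\beta4=\alpha-1 .
\end{equation}

On $V^+$ the element $\tau$ has square 1 and determinant 1, so $\dim V^+\equiv\alpha-1 \bmod 4$. It acts on the $k$ points as an even permutation with square 1, so $t\equiv k\equiv\alpha\bmod 4$. Write $\dim V^-=2m$, where $m\le2$. Then $\dim V^+=t+1+2m$, and the two congruences force $m=1$. Thus $\dim V^-=2$, which gives $G\cong SL_2(5)$ and $d=t+4$. Since $\alpha\le2$, we have $t\in\{0,1,2,4\}$.

If $t=0$ or $4$, then $\alpha=0$. So $A_5=G/\langle\sigma\rangle$ acts on $k\le 8$ points with stabilizers of odd order, which is impossible.

If $t=1$ or $2$, take a component $C$ of $R$ with $K_SC>0$. It is invariant, and $C^2\le0$ by the Index theorem. So its genus is at most 2, hence 0 by remark \ref{r.basic}(e), and $C^2<0$. Its projection to $W$ is a non-zero invariant vector. As $\dim W\le4$, the action on $W$ is trivial. Then $\alpha+\beta=e(S)\ge 6$, contradicting \eqref{e.tau}.
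\end{proof}

\begin{cor}\label{c.even}
If $p_g=0$, every proper normal subgroup of $G$ of even order contains a subgroup $(\Z/2)^r$, with $r\ge3$, which is normal in $G$.
\end{cor}

\begin{proof}
Such a subgroup is nilpotent, so its Sylow $2$-subgroup is normal in $G$. Now use lemma \ref{l.rank} and theorem \ref{t.central}.
\end{proof}

\begin{remark}\label{r.nodes}
Suppose that the involutions of $A\cong(\Z/2)^r$ fix no curves. Then each acts as $-1$ at its fixed points, so $S/A$ has only nodes. Its minimal resolution is a minimal surface of general type with $p_g=0$ and $K^2=d/2^r$. In particular $2^r$ divides $d$.
\end{remark}

\section{Case (i): $p_g=0$, $K_S^2\le7$}\label{s.i}

Let $N_V$ and $N_W$ be the kernels of the actions of $G$ on $V$ and $W$.

\begin{lemma}\label{l.NV}
In case (i) the order of $N_V$ is odd.
\end{lemma}

\begin{proof}
Let $d=1$ and let $|M|$ be the movable part of the pencil $|2K_S|$. It has at most four base points, and $G$ would fix each of them. Since $G\not\cong SL_2(5)$ by theorem \ref{t.central}, there are none. So $M^2=0$, $K_SM=2$, and the general $M$ is a smooth curve of genus 2. The group $N_V$ acts faithfully on it, hence embeds in $GL(H^0(K_M))=GL_2(\C)$. Thus $N_V\ne G$, and its order is odd by corollary \ref{c.even}.

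Let $d\ge2$. By \cite{X1} the bicanonical map $\varphi$ is generically finite. Its degree, which bounds $|N_V|$, is at most $4d/(d-1)\le8$. If $|N_V|$ is even, corollary \ref{c.even} gives $N_V\cong(\Z/2)^3$ and $d=2$. Then $\deg\varphi=(2K_S)^2$, so $\varphi$ is a morphism and $\PP^2$ is the quotient of the canonical model by $N_V$.

For each involution of $N_V$ we have $t=2$, so $\varphi_*R$ has degree 4. As $R$ has degree 4 over each curve in its image, $\varphi_*R$ is four times a line. The seven lines obtained in this way have different inertia groups, so they are distinct. Since $N_V$ is not central, $G$ permutes them through the whole group $GL_3(\mathbb F_2)\cong PSL_2(7)$. By the classification of finite subgroups of $PGL_3(\C)$ (see \cite{DI}), $G$ acts on $\PP^2$ as Klein's group of order 168. Its subgroups of index 7 are irreducible copies of $S_4$, which preserve no line. Contradiction.
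\end{proof}

So every involution of $G$ has $\dim V^-=2$, that is $t=d-4$. The Index theorem gives $R^2\le t^2/d$, hence $\dim W^-\le 8/d$ by \eqref{e.inv}. Therefore
\begin{equation}\label{e.alt}
\text{either}\quad W^-=0,\ R^2=d-8,\qquad\text{or}\quad d=4,\ R=0 .
\end{equation}

\begin{lemma}\label{l.NW}
In case (i) the order of $N_W$ is odd.
\end{lemma}

\begin{proof}
Suppose that it is even. If $d=4$, each involution in $N_W$ has $t=0$ and $R^2=-4$, so it fixes two $(-2)$-curves. Different involutions fix different curves, and $S$ has at most five $(-2)$-curves. So $N_W$ has at most two involutions, and they are central. This contradicts theorem \ref{t.central}.

Let $d\ge5$. If $N_W=G$, any involution fixes a negative curve. This curve is $G$-invariant, so the involution is central, which is again impossible. If $N_W\ne G$, then $d=5$ and $k=5$. By corollary \ref{c.even}, $N_W$ contains $(\Z/2)^3$. This group fixes one of the five isolated fixed points of any of its involutions, contradicting remark \ref{r.basic}(c).
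\end{proof}

\begin{theorem}\label{t.i}
There is no group $G$ in case (i).
\end{theorem}

\begin{proof}
By lemma \ref{l.NW} and \eqref{e.alt}, $d=4$ and no involution fixes a curve. By corollary \ref{c.even} and remark \ref{r.nodes}, $\Phi$ has odd order. Since $N_W\subset\Phi$ and $\dim W=5$, no prime greater than 5 divides $|G/\Phi|$. So $G/\Phi\cong A_5$ by \eqref{e.list}.

Lift two involutions of $A_5$ whose product has order 5 to involutions $\sigma,\sigma'\in G$. Let $g$ generate the Sylow $5$-subgroup of $\langle\sigma\sigma'\rangle$, so that $\sigma g\sigma=g^{-1}$. On the rational space $W$ the element $g$ has order 5 and trace 0. Hence $e(\Fix(g))=3$. As this number is odd, $\sigma$ fixes a point of $\Fix(g)$. There $\sigma$ acts as $-1$, so it commutes with $g$. Contradiction.
\end{proof}

\section{Case (ii): $p_g=0$, $K_S^2=8$}\label{s.ii}

Now $b_2(S)=2$ and $G$ acts trivially on $H^*(S,\Q)$. Thus
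\begin{equation}\label{e.four}
e(\Fix(g))=4\quad\text{for every } g\in G .
\end{equation}
Miyaoka's bound \cite{M} allows at most $\frac29(3e(S)-K_S^2)<1$ disjoint $(-2)$-curves, so $K_S$ is ample.

\begin{lemma}\label{l.fib}
Every fibration $S\to\PP^1$ is preserved by $G$ and has irreducible fibres. If $G$ acts non-trivially on its base, it has no multiple fibres. Every irreducible curve $C$ with $C^2=0$ which is not $G$-invariant is a fibre of a fibration of the latter kind.
\end{lemma}

\begin{proof}
The first assertion holds because $G$ fixes the class of a fibre and $b_2=2$. If the general fibre $F$ has genus $h\ge2$, then
\begin{equation*}
\sum_s\big(e(F_s)-e(F)\big)=e(S)-2e(F)=4h .
\end{equation*}
All terms are non-negative, and a multiple fibre contributes at least $h-1$. So there are at most 8 multiple fibres, and the second assertion follows from remark \ref{r.basic}(b). Finally, if $gC\ne C$, then $C$ and $gC$ are disjoint and have linearly equivalent multiples. The Stein factorization of the pencil which they span is the required fibration.
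\end{proof}

\begin{lemma}\label{l.noR}
No involution of $G$ fixes a curve.
\end{lemma}

\begin{proof}
Suppose that $\sigma$ has $R\ne0$. Since $R^2=0$, some component has $C^2\le0$. By theorem \ref{t.central} it is not $G$-invariant. So $C^2=0$, and $C$ is a smooth fibre, of genus $h$ say, of a fibration on whose base $G$ acts through $A_5$.

The action of $\sigma$ on the base is non-trivial. Its two fixed points lie in one $A_5$-orbit and have stabilizer of order 2. So the second $\sigma$-invariant fibre $C'$ is fixed pointwise by a conjugate $\sigma'$ of $\sigma$, and $\iota=\sigma\sigma'$ is trivial on the base. Since $k>0$ we have $R=C$, and $\sigma$ has $k=2h+2$ fixed points on $C'$. Thus $\iota$ induces the hyperelliptic involution on $C'$. It then acts as $-1$ on the first cohomology of every smooth fibre, so it is the hyperelliptic involution of each. Hence $\iota$ is a central involution, contradicting theorem \ref{t.central}.
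\end{proof}

\begin{lemma}\label{l.48}
We have $G\cong PSL_2(\ell)$ with $\ell=4$ or $8$, and every $g\neq1$ has exactly four fixed points.
\end{lemma}

\begin{proof}
For $p$ odd, a Sylow $p$-subgroup has a fixed point because $p\nmid e(S)$. So it is abelian of rank at most 2.

Suppose that $A\cong(\Z/p)^r$ is a minimal normal subgroup. If $p$ is odd, $A$ is central by lemma \ref{l.rank}. But, by transfer, a perfect group with abelian Sylow $p$-subgroups has no central element of order $p$. If $p=2$, then $r=3$ by corollary \ref{c.even} and remark \ref{r.nodes}. Then $G/A$ acts faithfully on a numerical Godeaux surface, contradicting theorem \ref{t.i}. So $G$ is one of the simple groups \eqref{e.list}.

The Sylow $3$-subgroups exclude $PSL_2(3^p)$ and $PSL_3(3)$. The groups $PSL_2(2^p)$ and $Sz(2^p)$ contain $(\Z/2)^p$, so $p\le3$ by remark \ref{r.nodes}. The action on $V$ is non-trivial by \eqref{e.inv}, while $Sz(8)$ has no non-trivial representation of degree less than 14.

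In $PSL_2(p)$, with $p\ge7$, a cyclic group $H$ of order $(p-1)/2$ acts faithfully on a subgroup $\langle g\rangle$ of order $p$. An element of $H$ of prime order fixing a point of $\Fix(g)$ would commute with $g$, by remark \ref{r.basic}(c) or lemma \ref{l.noR}. So $H$ acts freely on $\Fix(g)$, and $(p-1)/2$ divides 4 by \eqref{e.four}. This is impossible. Only $PSL_2(4)$ and $PSL_2(8)$ remain.

In these groups an element $g$ with $g^2\ne1$ is inverted by an involution $\sigma$. Suppose that $g$ fixes a curve $C$ pointwise. It then fixes $\sigma C$ with the inverse normal eigenvalue, so the two curves are disjoint and $C^2=0$. By lemma \ref{l.fib} they are smooth fibres of a fibration, and $g$ acts non-trivially on its base. Then $\Fix(g)=C\cup\sigma C$ has negative Euler number, contradicting \eqref{e.four}. So all fixed sets are finite, and \eqref{e.four} counts their points.
\end{proof}

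The stabilizers can now be listed. The centralizer of an involution is elementary abelian of order $\ell$. So there are $8/\ell$ orbits with stabilizer of even order, and that order is 2. A non-trivial stabilizer of odd order is abelian, so it lies in a cyclic group $T$ of order $\ell\pm1$. It has the same four fixed points as $T$, hence equals $T$. Since $T$ has index 2 in its normalizer, there are two orbits for each of the orders $\ell\pm1$.

Let $Y$ be the minimal resolution of $\Sigma=S/G$. Let $E\subset\Num(Y)$ be the lattice spanned by the exceptional curves, and let $j$ be its index in its saturation. The product of the orders of the singularities is
\begin{equation*}
|\det E|=2^{8/\ell}(\ell^2-1)^2 .
\end{equation*}
Since $p_g(Y)=0$, the lattice $\Num(Y)$ is unimodular. So the numerical classes of Weil divisors on $\Sigma$ form the dual of $E^\perp$, which has rank 2 and discriminant $j^2/|\det E|$. Pull-back identifies the class group of $\Sigma$ with $\Pic^G(S)$, and multiplies intersection numbers by $|G|$. Hence the image $\Lambda$ of $\Pic^G(S)$ in $\Num(S)$ satisfies
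\begin{equation}\label{e.index}
[\Num(S):\Lambda]^2=\frac{|G|^2j^2}{2^{8/\ell}(\ell^2-1)^2}.
\end{equation}
For $\ell=8$ the right-hand side is not a square. We have proved the following.

\begin{theorem}\label{t.A5}
In case (ii) we have $G\cong A_5$ and $[\Num(S):\Lambda]=2j$. For each $p=2,3,5$ there are two orbits with stabilizer of order $p$, and all other orbits are free. In particular every orbit has at least 12 points.
\end{theorem}

\section{More on the case $K_S^2=8$, $G=A_5$}\label{s.more}

The eigenvalues of $g$ on the fibre of a $G$-bundle $\E$ at a fixed point will be called its {\bf weights}. The virtual character $\chi_G(\E)=\sum(-1)^iH^i(S,\E)$ is given, for $g\ne1$, by
\begin{equation}\label{e.lef}
\chi_G(\E)(g)=\sum_{P\in\Fix(g)}\frac{\tr(g|\E_P)}{\det(1-g|\Omega^1_{S,P})}.
\end{equation}
So it depends only on the rank, the Chern classes and the weights of $\E$.

\begin{prop}\label{p.weights}
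\begin{enumerate}
\item[(a)] The weights of a $G$-line bundle depend only on its numerical class, and $j=1$.
\item[(b)] In a suitable basis of $\Num(S)$ we have $(a,b)^2=2ab$, $K_S\sim(2,2)$ and $\Lambda=\{(a,b): a\equiv b\bmod 2\}$.
\item[(c)] Let $F_1\in\Pic^G(S)$ have class $(2,0)$ and set $F_2=K_S-F_1$. For each $g\ne1$ there are $u,v$ such that the weights of $(F_1,F_2)$ at the four fixed points are $(u^{\pm1},v^{\pm1})$, with all four choices of signs. These are also the weights of $\Omega^1_S$.
\item[(d)] If a $G$-line bundle has weight $-1$ at all fixed points of an involution, its class is congruent to $(2,0)$ modulo $2\Lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $L\in\Pic^G(S)$. The four fixed points of an involution $\sigma$ lie in two orbits, so $\theta=\chi_G(L)(\sigma)$ is $1$, $0$ or $-1$. These values correspond to the weights $(1,1)$, $\pm(1,-1)$ and $(-1,-1)$ on the two orbits. Averaging over a Klein four-subgroup shows that $4$ divides $\chi(L)+3\theta$, that is
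\begin{equation}\label{e.two}
\theta\equiv\chi(L)\bmod 4 .
\end{equation}

Let $g$ have order $p=3$ or $5$, and write weights additively modulo $p$. An involution inverting $g$ exchanges the fixed points in pairs and changes the sign of all weights. So the weights of $\Omega^1_S$ have the form $\pm(\alpha,\beta)$, $\pm(\alpha',\beta')$. For $\OO_S$, formula \eqref{e.lef} becomes
\begin{equation*}
\cot\frac{\pi\alpha}p\cot\frac{\pi\beta}p+\cot\frac{\pi\alpha'}p\cot\frac{\pi\beta'}p=0 .
\end{equation*}
For $p=3,5$ this means that we may take $(\alpha',\beta')=(\alpha,-\beta)$. Let $w,w'$ be the weights of $L$ at the points of type $(\alpha,\beta)$ and $(\alpha,-\beta)$. The localization formula in equivariant cohomology modulo $p$ gives
\begin{equation}\label{e.loc}
L^2\equiv\frac{2(w^2-w'^2)}{\alpha\beta},\qquad LK_S\equiv\frac{2\big(w(\alpha+\beta)-w'(\alpha-\beta)\big)}{\alpha\beta}\pmod p .
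\end{equation}

(a) If $L\sim0$, then \eqref{e.two} and \eqref{e.loc} show that all its weights are trivial. In other words, every numerically trivial Weil divisor on $\Sigma$ is Cartier. This says that $E$ is saturated.

(b) Now $\Lambda$ has index 2, so it contains $2\Num(S)$ as well as $K_S$. Suppose that $f^2=0$ and $fK_S=2$. Then $\chi(2f)=-1$, so a $G$-line bundle of class $2f$ has weight $-1$ at the fixed points of $\sigma$. By (a), it follows that $f\notin\Lambda$. If $\Num(S)$ were odd, with form $x^2-y^2$, we could take $K_S\sim(3,1)$ and $f=(1,1)$. But this $f$ lies in $K_S+2\Num(S)\subset\Lambda$. So the lattice is even, $K_S\sim(2,2)$, and $(1,0),(0,1)\notin\Lambda$.

(c) For involutions we have just seen this, with $u=v=-1$. For odd $p$, putting $L^2=0$ and $LK_S=4$ in \eqref{e.loc} gives $w=w'=\alpha$ or $w=-w'=\beta$.

(d) The classes $(2,0)$ and $(1,1)$ form a basis of $\Lambda$, and the second has $\theta=0$.
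\end{proof}

Set $\psi_1(g)=1+u+u^{-1}$ and $\psi_2(g)=1+v+v^{-1}$, with $\psi_i(1)=3$. These class functions are irreducible characters of $A_5$ of degree 3, possibly equal. From \eqref{e.lef} and Riemann--Roch we find
\begin{equation}\label{e.char}
\begin{gathered}
\chi_G(F_2-F_1)=-\psi_1,\qquad \chi_G(F_1-F_2)=-\psi_2,\\
\chi_G(K_S)=1,\qquad \chi_G(K_S+F_1)=\psi_1,\qquad\chi_G(2K_S)=\psi_1\psi_2 .
\end{gathered}
\end{equation}

\begin{lemma}\label{l.fol}
After possibly exchanging the two basis vectors, $F_1$ can be chosen so that there is an exact sequence of $G$-bundles
\begin{equation}\label{e.fol}
0\longrightarrow F_1\longrightarrow\Omega^1_S\longrightarrow F_2\longrightarrow0 .
\end{equation}
\end{lemma}

\begin{proof}
The bundles $\Omega^1_S$ and $F_1\oplus F_2$ have the same Chern classes and weights. So $\chi_G(\Omega^1_S(-F_1))=1-\psi_1$. By Serre duality, $\Omega^1_S(-F_1)$ or $\Omega^1_S(F_1)$ has a non-zero invariant section. Saturating, we obtain a $G$-line bundle $M\subset\Omega^1_S$ with $K_SM\ge-4$. Its class $(m,n)$ satisfies $m+n\ge-2$. The inclusion vanishes on a finite invariant scheme of length
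\begin{equation*}
z=4-M(K_S-M)=2+2(m-1)(n-1).
\end{equation*}
By theorem \ref{t.A5}, either $z=0$ or $z\ge12$.

By Bogomolov's theorem $M$ is not big, so we may assume $n\le0$. If $m\le1$, then $1-m$ and $1-n$ are non-negative with sum at most 4. This gives $2\le z\le10$, which is excluded. Hence $m\ge2$, and $z\ge0$ forces $(m,n)=(2,0)$ and $z=0$.
\end{proof}

\begin{prop}\label{p.split}
The sequence \eqref{e.fol} splits $G$-equivariantly.
\end{prop}

\begin{proof}
We show that $H^1(F_1-F_2)^G=0$. Since $K_S$ is ample, $H^0(F_1-F_2)=0$. By \eqref{e.char} and Serre duality it is enough to prove that $H^0(2F_2)^G=0$.

An irreducible curve $C\sim(a,b)$ has $a+b\ge1$ and $p_a(C)=(a+1)(b+1)$. If $a<0$, then $a=-1$, $C\cong\PP^1$ and $F_1C=2b>0$. So the map $F_1|_C\to\Omega^1_C$ vanishes, and $C$ is a leaf of the non-singular foliation \eqref{e.fol}. The normal bundle of a leaf is flat, whereas $C^2=-2b$. Hence $a\ge0$ for every curve.

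Suppose that $D\sim(0,4)$ is the divisor of an invariant section of $2F_2$. Its components have classes $(0,b)$. There are at most four of them, so each is invariant. Each has $p_a=b+1<12$, so it is smooth by theorem \ref{t.A5}. By remark \ref{r.basic}(e) we get $b\ge3$, so there is only one component, of genus at most 5. But $2F_2$ has non-trivial weight at every point with stabilizer of order 3 or 5, so $D$ contains all these points. Then $n_3=n_5=2$ in \eqref{e.hur}, and the genus is at least 29. Contradiction.
\end{proof}

\section{The uniformizing lattice}\label{s.lattice}

A surface of general type whose tangent bundle is a sum of two line bundles has universal cover $\HH\times\HH$, and the splitting lifts to the natural one (see \cite{Be2}). So the lifts of the elements of $G$ form a cocompact lattice $\Gamma\subset PSL_2(\mathbb R)^2$ with $\Gamma/\pi_1(S)=G$. Its orbifold Euler number is
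\begin{equation}\label{e.vol}
e(\Gamma)=\frac{e(S)}{60}=\frac1{15}.
\end{equation}
We number the factors so that $F_i$ is the cotangent bundle of the $i$-th one.

\begin{lemma}\label{l.irr}
The lattice $\Gamma$ is irreducible, and every curve on $S$ has class $(a,b)$ with $a,b\ge1$.
\end{lemma}

\begin{proof}
Suppose that $\Gamma$ is reducible. Then the projections $\Pi_i\subset\Gamma_i$ of $\pi_1(S)\subset\Gamma$ are cocompact Fuchsian groups. The fibration $S\to\HH/\Pi_i\cong\PP^1$ has multiple fibres over the elliptic points of $\Pi_i$, which exist because the genus is 0. By lemma \ref{l.fib}, $G$ acts trivially on the base, that is $\Gamma_i=\Pi_i$. So the kernels of the two projections of $\Gamma$ both surject onto $G$. They commute, so $G$ is abelian. Contradiction.

Both projections are therefore injective. The Poincar\'e metric shows that $F_iC\ge0$, with equality only if $C$ is the image of a fibre of the $i$-th projection. In that case a cocompact Fuchsian group would embed in $SO(2)$, which is absurd.
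\end{proof}

\begin{lemma}\label{l.curves}
There is no $G$-invariant effective divisor $D\ne0$ with $K_SD\le10$. Moreover $\Pic^G(S)\cong\Lambda$.
\end{lemma}

\begin{proof}
Such a divisor has class $(a,b)\in\Lambda$ with $a+b\le4$. By lemma \ref{l.irr} it has at most two components, counted with multiplicity. Each is invariant and has $p_a\le9$, hence is smooth. The classes $(3,1)$ and $(1,3)$ have genus 8, which is excluded by remark \ref{r.basic}(e). Doubling $D$ if necessary, we may assume $D\sim K_S$.

We first make an observation. Let $T\ne0$ be a numerically trivial element of $\Pic^G(S)$. It has no invariant section, and $\chi_G(T)=1$ by proposition \ref{p.weights}(a). So $K_S-T$ has an invariant section.

If $\psi_1\ne\psi_2$, apply this to $T=\OO_S(D)-K_S$, which is non-zero because $p_g=0$. Multiplying by the equation of $D$ gives an invariant section of $2K_S$. This contradicts \eqref{e.char}, since $\psi_1\psi_2$ does not contain the trivial character.

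If $\psi_1=\psi_2$, an element of order 5 has a fixed point where $\Omega_S^1$ has weights $(u,u)$. There $\OO_S(D)$ has weight $u^2$, so the multiplicity of $D$ is congruent to 3 modulo 5. But this multiplicity is at most 2.

This proves the first assertion. The second follows from it and from the observation above.
\end{proof}

\begin{cor}\label{c.H3}
The group $\Gamma$ is perfect. For every homomorphism $\rho:\Gamma\to SO(3)$ there is a $G$-bundle $\E$ of rank 2 on $S$ whose bundle of traceless endomorphisms is the flat $G$-bundle defined by $\rho\otimes\C$.
\end{cor}

\begin{proof}
Let $X=\HH\times\HH$. For $i>0$ we have $H^i_\Gamma(X,\OO)=H^i(S,\OO_S)^G=0$. Since $X$ is contractible, the exponential sequence gives
\begin{equation*}
\Pic^G(S)=H^2(\Gamma,\Z),\qquad H^2_\Gamma(X,\OO^*)=H^3(\Gamma,\Z).
\end{equation*}
By lemma \ref{l.curves} the first group has no torsion. So the finite group $H_1(\Gamma,\Z)$ vanishes.

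As $\pi_1(Y)$ is a quotient of $\Gamma$, we get $H^3(Y,\Z)\cong H_1(Y,\Z)=0$. Since $E$ is saturated, $H^2(Y,\Z)$ surjects onto the second cohomology of the exceptional locus. Therefore $H^3(\Sigma,\Z)=0$. The non-trivial stabilizers are isolated and cyclic, so they have no integral cohomology in odd degree. The Leray spectral sequence over $\Sigma$ now gives $H^3(\Gamma,\Z)=0$. Thus the obstruction to lifting $\rho:\Gamma\to SO(3)\subset PGL_2(\C)$ to a cocycle with values in $GL_2(\OO(X))$ vanishes.
\end{proof}

\begin{definition}
A homomorphism $\rho:\Gamma\to SO(3)$ is {\bf admissible} if $\tr\rho(\gamma)=\psi_1(\bar\gamma)$ for every $\gamma\in\Gamma$ of finite order, where $\bar\gamma$ is its image in $G$.
\end{definition}

The representation $\rho_0:\Gamma\to A_5\subset SO(3)$ with character $\psi_1$ is admissible.

\begin{prop}\label{p.unique}
We have $\psi_1\ne\psi_2$, and every admissible homomorphism has finite image.
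\end{prop}

\begin{proof}
Let $\rho$ be admissible and let $\E$ be as in corollary \ref{c.H3}. Being projectively unitary flat, $\E$ is semistable and $c_1^2=4c_2$. At a fixed point where $F_1$ has weight $u$, the ratio of the weights of $\E$ is $u^{\pm1}$. In particular $\det\E$ has weight $-1$ for involutions. By proposition \ref{p.weights}(d) and lemma \ref{l.curves}, we can twist $\E$ so that
\begin{equation*}
\det\E=N:=2K_S+F_1,\qquad c_2(\E)=N^2/4=12 .
\end{equation*}
The weights are determined by their ratio and their product. So $\E$ has the Chern classes and the weights of $K_S\oplus(K_S+F_1)$, and $\chi_G(\E)=1+\psi_1$ by \eqref{e.char}.

The slope of $\E$ is $K_SN/2=10>K_S^2$, hence $H^2(\E)=0$. So $\E$ has a non-zero invariant section. The divisorial part $D$ of its zero locus has $K_SD\le10$ by semistability, so $D=0$ by lemma \ref{l.curves}. We obtain an equivariant sequence
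\begin{equation}\label{e.serre}
0\longrightarrow\OO_S\longrightarrow\E\longrightarrow\mathcal I_Z(N)\longrightarrow0
\end{equation}
with $Z$ invariant of length 12.

Suppose $\psi_1=\psi_2$. An element of order 5 has a fixed point where $(F_1,F_2)$ has weights $(u,u)$. There $\E$ has weights $u^2,u^3$, so the two components of the section vanish to orders at least 3 and 2. Thus $Z$ has length at least 6 at each point of an orbit of 12 points, which is too much. Since $\rho_0$ is admissible, this proves $\psi_1\ne\psi_2$.

Hence an element of order 5 has a fixed point $P$ where $(F_1,F_2)$ has weights $(u,u^2)$. There $\E$ has the non-trivial weights $u^3,u^4$, so the section vanishes. Thus $Z$ is the reduced orbit of $P$, whatever $\rho$ is.

The equivariant extensions \eqref{e.serre} are classified by the dual of $H^1(\mathcal I_Z(K_S+N))^G$. Since $N$ is ample, Kodaira vanishing makes this space a quotient of $H^0(\OO_Z(K_S+N))^G$, which has dimension at most 1. As \eqref{e.serre} does not split, the $G$-bundle $\E$ does not depend on $\rho$. So the flat $G$-bundles defined by $\rho$ and $\rho_0$ are holomorphically isomorphic. On a compact K\"ahler manifold a holomorphic map between unitary flat bundles is parallel. Therefore $\rho\otimes\C\cong\rho_0\otimes\C$.
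\end{proof}

\begin{theorem}\label{t.ii}
There is no group $G$ in case (ii).
\end{theorem}

\begin{proof}
By Margulis' arithmeticity theorem, the irreducible lattice $\Gamma$ is commensurable with $\mathfrak O^1/\{\pm1\}$. Here $\mathfrak O^1$ is the group of elements of reduced norm 1 in a maximal order of a quaternion division algebra $B$. The centre of $B$ is a totally real field $\mathsf k$, and $B$ splits at exactly two real places $\nu_1,\nu_2$, which correspond to the two factors (see \cite{DR, LSV}). Since $\Gamma$ is perfect, the reduced norm $\Gamma\subset B^*/\mathsf k^*\to \mathsf k^*/\mathsf k^{*2}$ is trivial. So we may choose $\mathfrak O$ with $\Gamma\subset\mathfrak O^1/\{\pm1\}$ (see \cite[section 8.3]{MR}).

Let $\lambda(\gamma)\in\mathsf k$ be the trace of $\gamma$ in the adjoint representation. If $\gamma$ has finite order, then $\nu_i(\lambda(\gamma))=\psi_i(\bar\gamma)$. Taking $\gamma$ of order 5 shows that $\sqrt5\in\mathsf k$, and then $\lambda(\gamma)\in\Q(\sqrt5)$ for all $\gamma$ of finite order. As $\psi_1\ne\psi_2$, the places $\nu_1$ and $\nu_2$ differ on $\Q(\sqrt5)$.

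If $\mathsf k\ne\Q(\sqrt5)$, there is a real place $\nu\ne\nu_1$ which agrees with $\nu_1$ on $\Q(\sqrt5)$. It is not $\nu_2$, so $B$ ramifies at $\nu$. This gives an injective admissible homomorphism $\Gamma\to SO(3)$, contradicting proposition \ref{p.unique}.

If $\mathsf k=\Q(\sqrt5)$, then $B$ ramifies at some finite prime, and all primes of $\mathsf k$ have norm at least 4. Shimizu's volume formula (see \cite[theorem 3.1]{Sh}) and $\zeta_{\mathsf k}(-1)=1/30$ give
\begin{equation*}
e(\Gamma)\ge e(\mathfrak O^1/\{\pm1\})=2\zeta_{\mathsf k}(-1)\prod_{\mathfrak p\ \mathrm{ramified}}(\mathrm N\mathfrak p-1)>\frac1{15},
\end{equation*}
contradicting \eqref{e.vol}.
\end{proof}

\section{Case (iii): $p_g=q>0$}\label{s.iii}

\begin{theorem}\label{t.iii}
In case (iii), $S$ is the symmetric square of the Klein quartic.
\end{theorem}

\begin{proof}
By \cite{Be1} we have $q\le4$, with equality only for products of two curves of genus 2. Curves of genus 2 have solvable automorphism groups, so $q\le3$.

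Suppose that $S$ has a fibration of genus $h$ over a curve of genus $b\ge2$. It is unique since $q\le3$, so $G$ preserves it. The inequality $\chi(\OO_S)\ge(b-1)(h-1)$ of \cite{Be1} gives $b=h=2$, and $G$ would be solvable. So there is no such fibration.

If $q=3$, it follows from \cite{HP, Pi} that $S$ is the symmetric square of a curve $C$ of genus 3. The Albanese map is birational onto a theta divisor in $J(C)$. So, up to translations, $G$ embeds in the automorphism group of the polarized Jacobian. By Torelli's theorem this group is generated by $\Aut(C)$ and $-1$. Hence $\Aut(C)$ is not solvable, and $C$ is the Klein quartic.

Let $q=1$ or $2$. Then $G$ acts trivially on $H^0(\Omega^1_S)$. Otherwise it would act through $SL_2(5)$, and some element would have irrational trace on $H^1(S,\Q)$. It also acts trivially on $H^0(K_S)$. Indeed the determinant is 1, and for $q=2$ the Castelnuovo--de Franchis theorem provides the invariant line $\bigwedge^2H^0(\Omega^1_S)$. So the minimal model $S'$ of $S/G$ has $p_g=q>0$ and $\chi=1$. Its Kodaira dimension is therefore positive.

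If $S'$ is of general type, then $K_S^2\ge|G|K_{S'}^2\ge60$. Otherwise $S'$ has an elliptic fibration over a curve of genus $q$, with general fibre $F'$, and $K_{S'}\sim cF'$ with $c\ge2q-1\ge1$. Let $F$ be the corresponding fibre in $S$, possibly disconnected. The $G$-cover $F\to F'$ is ramified because $S$ is of general type. Hence $K_S^2\ge K_SF=-e(F)\ge|G|/2\ge30$. Both inequalities contradict $K_S^2\le9$.
\end{proof}

Every finite non-solvable group contains a minimal non-solvable one, and $PSL_2(7)$ acts faithfully on the symmetric square of the Klein quartic. So lemma \ref{l.inv} and theorems \ref{t.i}, \ref{t.ii} and \ref{t.iii} prove theorem \ref{t.main}.

\begin{proof}[Proof of corollary \ref{c.rat}]
If $X$ is not rational, a minimal non-solvable group $G$ acts biregularly on its minimal model. This model is not an Enriques surface since $H_1=0$, and it is not of general type by theorem \ref{t.main}. So it is properly elliptic over $\PP^1$, with at least two multiple fibres. Their multiplicities are pairwise coprime, again because $H_1=0$. Hence $G$ preserves each of them, and it acts trivially on the base by remark \ref{r.basic}(b). Then $G$ acts faithfully on a curve of genus 1, which is impossible.
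\end{proof}

\end{document}
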